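\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=30mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{discproblem}{Subgraph discrepancy problem}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cut}[1]{\left\lVert #1\right\rVert_{\square}}
\newcommand{\norm}[2]{\left\lVert #1\right\rVert_{#2}}
\newcommand{\Disc}{\operatorname{disc}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\op}{\mathrm{op}}

\title{The order of subgraph discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
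Bollob\'as and Scott (\emph{Bolyai Soc. Math. Stud.} \textbf{15}
(2006), 33--56) extended the Erd\H os--Spencer discrepancy of a
graph from edges to induced copies of a fixed graph. We determine
the least possible order of this discrepancy in every case.
Let \(H\) have \(k\ge2\) vertices, and fix \(p\in(0,1)\).
Every \(n\)-vertex graph has a vertex subset in which the number
of induced copies of \(H\) differs from its expectation in
\(G(n,p)\) by \(\Omega(n^{k-1/2})\), unless \(p\) is the edge
density of \(H\). In that case the bound is \(\Omega(n^{k-1})\).
Both orders are attained. More generally, we determine the minimum
discrepancy of every statistic of \(k\)-vertex induced subgraphs,
up to a power of \(\log n\). The exponent is given by the
scattering numbers of the graphs in the orthogonal expansion of the
statistic. The main ingredient is a bound, sharp up to logarithms,
for the cut norm of a tensor whose entries are products of random
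signs along the edges of a graph.
\end{abstract}

\maketitle

\section{Introduction}

By a graph we mean a finite undirected graph without loops or
multiple edges. Let \(H\) have \(k\ge2\) vertices and \(m\) edges,
put \(\ell=\binom k2\), and let \(p\in(0,1)\). We write \(i_H(G)\)
for the number of \(k\)-subsets of \(V(G)\) that induce a copy of
\(H\). The random graph \(G(k,u)\) is isomorphic to \(H\) with
probability
\[
 \beta_H(u)=\frac{k!}{|\Aut H|}\,u^m(1-u)^{\ell-m}.
\]
The \emph{subgraph discrepancy} of \(G\) is
\begin{equation}\label{eq:discH}
 \Disc_{H,p}(G)=\max_{S\subseteq V(G)}
 \left|i_H(G[S])-\beta_H(p)\binom{|S|}{k}\right|,
\end{equation}
and \(\Disc_{H,p}(n)\) is its minimum over all \(n\)-vertex graphs.
No constant in this paper depends on \(G\) or \(n\).

For \(H=K_2\) this is the classical discrepancy of a graph.
Erd\H os and Spencer~\cite{ES} proved that its minimum has order
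\(n^{3/2}\) when \(p=1/2\), and that the corresponding order for
\(k\)-uniform hypergraphs is \(n^{(k+1)/2}\). Erd\H os, Goldberg,
Pach and Spencer~\cite{EGPS} treated graphs of other densities.
Bollob\'as and Scott~\cite{BS} strengthened both results and went
on to consider larger subgraphs in place of edges. Their notion
leads to the following question.

\begin{discproblem}[cf.\ Bollob\'as--Scott~\cite{BS}]
For each graph \(H\) and each \(p\in(0,1)\), find the order of
magnitude of \(\Disc_{H,p}(n)\).
\end{discproblem}

Hypergraph discrepancy, applied to the hypergraph of induced copies
of \(H\), gives a lower bound of order \(n^{(k+1)/2}\). We know of
no better earlier bound for general \(H\).

More can be said when copies need not be induced. Simonovits and
S\'os~\cite{SS97} showed that correct counts in all subsets then
force quasirandomness. The dependence between the errors is linear,
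as proved by Conlon, Fox and Sudakov~\cite{CFS} for cliques and by
Yue~\cite{Yue} in general. Combined with the bound for edges, Yue's
theorem gives a lower bound of order \(n^{k-1/2}\) for such counts,
and hence for \eqref{eq:discH} when \(H\) is complete or empty.
This route is not available for general induced counts, which need
not force quasirandomness at all~\cite{SS03}. Our first theorem
solves the problem for all \(H\) and \(p\).

\begin{theorem}\label{thm:main}
Let \(H\) be a graph with \(k\ge2\) vertices and \(m\) edges, and
let \(p\in(0,1)\). There exist constants \(c,C>0\), depending only
on \(H\) and \(p\), such that, for every \(n\ge k\),
\[
 c\,n^{\theta}\le\Disc_{H,p}(n)\le C\,n^{\theta},
 \qquad
 \theta=
 \begin{cases}
 k-\frac12&\text{if }p\ne m/\binom k2,\\[2pt]
 k-1&\text{if }p=m/\binom k2.
 \end{cases}
\]
\end{theorem}

At \(p=1/2\), for example, the order is \(n^{7/2}\) for the
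four-cycle and \(n^3\) for the four-vertex path.

The same question can be asked for a family of graphs, or for any
linear combination of induced counts. A \emph{\(k\)-vertex
statistic} is a real function \(\varphi\) on the isomorphism
classes of \(k\)-vertex graphs. Put
\[
 \Disc_\varphi(G)=\max_{S\subseteq V(G)}
 \Bigl|\sum_{K\subseteq S,\ |K|=k}\varphi(G[K])\Bigr|,
\]
and let \(\Disc_\varphi(n)\) be the minimum over \(n\)-vertex
graphs. The choice \(\varphi=\one_H-\beta_H(p)\) gives
\eqref{eq:discH}. We call \(\varphi\) \emph{nondegenerate} if it is
nonzero on both the complete and the empty graph. For all other
statistics, \(\Disc_\varphi(n)=0\).

The answer involves a structural parameter. For a graph \(F\) on
\([k]\), let
\begin{equation}\label{eq:sigma}
 \sigma(F)=\max_{T\subseteq[k]}\bigl(c(F-T)-|T|\bigr),
\end{equation}
where \(c(\cdot)\) counts components, including isolated vertices.
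Thus \(1\le\sigma(F)\le k\), and \(\sigma(F)\) is the larger of
\(1\) and Jung's scattering number~\cite{Jung}. For \(u\in[0,1]\),
let \(A_e\) be the edge indicators of \(G(k,u)\), and define
\[
 \widehat\varphi_u(F)
 =\E\Bigl[\varphi(G(k,u))\prod_{e\in E(F)}(A_e-u)\Bigr].
\]
For nondegenerate \(\varphi\), set
\[
 \sigma_u(\varphi)=\max\{\sigma(F):\widehat\varphi_u(F)\ne0\},
 \qquad
 \sigma(\varphi)=\min_{0\le u\le1}\sigma_u(\varphi).
\]

\begin{theorem}\label{thm:general}
Let \(\varphi\) be a nondegenerate \(k\)-vertex statistic. There
exist constants \(c,C>0\), depending only on \(\varphi\), such
that, for all sufficiently large \(n\),
\[
 c\,n^{(k+\sigma(\varphi))/2}
 \le\Disc_\varphi(n)
 \le C\,n^{(k+\sigma(\varphi))/2}(\log n)^{C}.
\]
If \(\sigma(\varphi)\ge k-2\), the logarithmic factor can be omitted.
\end{theorem}

The upper bound is attained by a binomial random graph of suitable
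density. The proof also finds the discrepancy of the random graph
at every other density.

\begin{corollary}\label{cor:random}
Let \(\varphi\) be a nondegenerate \(k\)-vertex statistic, and let
\(p\in(0,1)\). With probability tending to one,
\[
 \Disc_\varphi(G(n,p))=n^{(k+\sigma_p(\varphi))/2+o(1)}.
\]
\end{corollary}

Several other quantities go by similar names. Naves, Pikhurko and
Scott~\cite{NPS} measure how closely all \(k\)-vertex induced counts
can match their expectations in the whole graph, with no maximum
over subsets, and Yu~\cite{Yu} studies the hypergraph version.
Christoph, Gishboliner and Krivelevich~\cite{CGK} consider the
colour imbalance within one copy of a large graph.

\medskip
\noindent\textbf{Proof overview.}
Both bounds concern the array
\(W_F(x)=\prod_{ij\in E(F)}W_{ij}(x_i,x_j)\) on \([n]^k\).
Once the variables in a set \(T\) are fixed, this array splits over
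the components of \(F-T\). Khintchine's inequality on each component
shows that any array correlating with \(W_F\) has cut norm
\(\Omega(n^{(k+\sigma(F))/2})\). We find such a correlation inside
a quasirandom induced subgraph of linear size. Every graph has one,
so we never need to show that \(G\) itself is quasirandom.

The main work is the matching upper bound when the \(W_{ij}\) are
random sign matrices. Norms of matrices formed from these arrays
were estimated by Ahn, Medarametla and Potechin~\cite{AMP}; here we
need a norm with \(k\) separate test vectors. A direct union bound
over the tests would have to deal with events of probability
\(e^{-O(n)}\), such as the presence of a clique on \(\sqrt n\)
vertices. We avoid this as follows. The contraction principle
replaces the bounded tests by Euclidean tests on neighbourhoods.
We split these into flat pieces and remove an edge at a vertex whose
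support size \(s\) is largest. The remaining tests can then be
handled at an entropy cost of \(O(s\log n)\), which flatness
cancels up to a logarithm. A version of \eqref{eq:sigma}, averaged
over all scales, does not increase in this process.

The entropy step uses Gaussian smoothing and a change of measure.
This is the PAC-Bayesian method applied by Aden-Ali~\cite{AdenAli}
to injective norms and to Lata{\l}a's chaos
estimates~\cite{Latala}. Splitting test vectors into dyadic levels
is a standard device; see Friedman, Kahn and
Szemer\'edi~\cite{FKS}. Orthogonal expansions of graph statistics
are developed in Janson~\cite{Janson}.

Section~\ref{sec:tools} contains the deterministic inequalities, and
Section~\ref{sec:general} proves the estimate for random arrays.
Section~\ref{sec:reduction} transfers both to graphs.
Section~\ref{sec:logfree} removes the logarithms for the largest
exponents and completes the proofs of the two theorems.
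Section~\ref{sec:remarks} treats sharpness, and
Appendix~\ref{sec:examples} works out two small examples.

\section{Cut norms and graph tensors}\label{sec:tools}

All sums and norms are unnormalized. For arrays
\(g,h\colon[n]^d\to\R\), write
\(\langle g,h\rangle=\sum_xg(x)h(x)\). A \emph{product array} has
the form \(f_1(x_1)\cdots f_d(x_d)\) with
\(f_i\colon[n]\to[-1,1]\). The \emph{cut norm} of \(h\) is
\[
 \cut{h}=\max\{|\langle h,g\rangle|:g\text{ is a product array}\}.
\]
By multilinearity, the maximum is attained with all \(f_i\) taking
values in \(\{-1,1\}\).

Given a graph \(F\) on \([k]\) and an \(n\times n\) matrix
\(W_{ij}\) for each edge \(ij\), with the convention
\(W_{ji}=W_{ij}^{\mathsf T}\), the associated \emph{graph tensor} is
\[
 W_F(x)=\prod_{ij\in E(F)}W_{ij}(x_i,x_j)\qquad(x\in[n]^k).
\]

\subsection{Polarization}

We begin by passing from one vertex subset to \(k\) independent
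tests. Polarization is used in the same way
in~\cite[Lemma~2.1]{Yue}.

\begin{lemma}\label{lem:polarization}
Let \(\varphi\) be a \(k\)-vertex statistic, and let \(G\) be a
graph on \([n]\). Put \(h(x)=\varphi(G[\{x_1,\ldots,x_k\}])\) if
the \(x_i\) are distinct, and \(h(x)=0\) otherwise. Then
\[
 \cut{h}\le(4k)^k\Disc_\varphi(G).
\]
\end{lemma}

\begin{proof}
Let \(B(f_1,\ldots,f_k)=\sum_xh(x)\prod_if_i(x_i)\) and
\(P(f)=B(f,\ldots,f)\). Since \(h\) vanishes on tuples with a
repeated entry, \(P\) is affine in each value \(f(v)\). The maximum
of \(|P|\) on \([0,1]^n\) is therefore attained at an indicator
function, and equals \(k!\Disc_\varphi(G)\). As \(B\) is symmetric,
the polarization identity gives
\[
 k!\,B(f_1,\ldots,f_k)
 =\sum_{I\subseteq[k]}(-1)^{k-|I|}P\Bigl(\sum_{i\in I}f_i\Bigr).
\]
If \(0\le f_i\le1\), each argument on the right takes values in
\([0,k]\). Homogeneity then yields
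\(|B(f_1,\ldots,f_k)|\le(2k)^k\Disc_\varphi(G)\). Splitting signed
tests into positive and negative parts costs a factor \(2^k\).
\end{proof}

\subsection{Correlation with a graph tensor}

The next lemma is a dual form of the Erd\H os--Spencer
bound~\cite{ES}.

\begin{lemma}\label{lem:decomposition}
Every array \(g\colon[n]^d\to[-1,1]\) is \((3n)^{(d-1)/2}\) times
a convex combination of product arrays.
\end{lemma}

\begin{proof}
Khintchine's inequality states that
\(\E|\sum_xb(x)f(x)|\ge3^{-1/2}\norm{b}{2}\) for a uniformly random
sign vector \(f\). Let \(f_1,\ldots,f_{d-1}\) be independent such
vectors, and let \(h\) be any array on \([n]^d\). Apply the
inequality to one \(f_i\) at a time, using
\(\E(\sum_xY_x^2)^{1/2}\ge(\sum_x(\E|Y_x|)^2)^{1/2}\) between the
steps. For each \(y\in[n]\) this gives
\[
 \E\Bigl|\sum_{x\in[n]^{d-1}}h(x,y)\prod_{i<d}f_i(x_i)\Bigr|
 \ge3^{-(d-1)/2}\norm{h(\cdot,y)}{2}
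 \ge(3n)^{-(d-1)/2}\norm{h(\cdot,y)}{1}.
\]
Take \(f_d(y)\) to be the sign of the inner sum and add over \(y\).
It follows that
\[
 \langle h,g\rangle\le\norm{h}{1}\le(3n)^{(d-1)/2}\cut{h}.
\]
The cut norm is the support function of the convex hull of the
product arrays, and this hull is compact. Since \(h\) was arbitrary,
the separation theorem gives the assertion.
\end{proof}

For a graph tensor we can do better by first fixing a set of
variables.

\begin{lemma}\label{lem:correlation}
Let \(F\) be a graph on \([k]\), and suppose that all entries of the
matrices \(W_{ij}\) lie in \([-1,1]\). For every
\(h\colon[n]^k\to\R\),
\[
 |\langle h,W_F\rangle|\le3^{k/2}\,n^{(k-\sigma(F))/2}\cut{h}.
\]
\end{lemma}

\begin{proof}
Let \(T\) attain the maximum in \eqref{eq:sigma}, and write
\(W_F=\sum_{z\in[n]^T}\one_{\{x_T=z\}}W_F\). Each summand has the
form
\[
 \lambda\prod_{i\in T}\one_{\{x_i=z_i\}}\prod_Qg_Q(x_Q),
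\]
where \(Q\) runs over the components of \(F-T\), \(|\lambda|\le1\),
and \(|g_Q|\le1\). Apply Lemma~\ref{lem:decomposition} to each
\(g_Q\) and multiply out. The components have disjoint sets of
variables, so this writes \(W_F\) as a linear combination of
product arrays. The absolute values of the coefficients sum to at
most
\[
 n^{|T|}\prod_Q(3n)^{(|Q|-1)/2}
 \le3^{k/2}n^{|T|+(k-|T|-c(F-T))/2}
 =3^{k/2}n^{(k-\sigma(F))/2}.
 \qedhere
\]
\end{proof}

\section{The general random estimate}\label{sec:general}

From now on, \(X_{ij}\) denote independent \(n\times n\) matrices
of independent uniform signs, and \(X_F\) is their graph tensor.
This section proves the following bound.

\begin{proposition}\label{prop:random}
For each \(k\) there is a constant \(C_k\) such that, for every
graph \(F\) on \([k]\) and every \(n\ge3\),
\[
 \E\cut{X_F}\le C_k\,n^{(k+\sigma(F))/2}(\log n)^{C_k}.
\]
\end{proposition}

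Put \(q=2+\log n\), and write \(\norm{Y}{L^q}=(\E|Y|^q)^{1/q}\).
Since \(n^{1/q}\le e\), the maximum of \(n\) identically distributed
nonnegative random variables has \(L^q\) norm at most \(e\) times
that of any one of them.

\subsection{Systems and their potential}

We prove an estimate for a wider class of suprema, chosen to be
closed under induction. A \emph{system} \(\Sigma\) consists of a
graph \((V,E)\), a list \(R_1,\ldots,R_t\) of subsets of \(V\)
called \emph{blocks}, and a \emph{size} \(s_v\in[n]\) for each
\(v\in V\). Blocks may be empty and may overlap. A vertex lying in
some block is a \emph{port}. The other vertices are \emph{inner},
and they are required to have size \(n\).

Give each edge \(ij\) a sign matrix \(X_{ij}\), and give each inner
vertex \(v\) a uniform sign vector \(\eta_v\), all independently.
Put
\[
 Z(x)=\prod_{ij\in E}X_{ij}(x_i,x_j)
      \prod_{v\text{ inner}}\eta_v(x_v).
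\]
A \emph{selection} \(\mathbf S\) assigns to each \(v\) a set
\(S_v\subseteq[n]\) of size \(s_v\). For \(R\subseteq V\), write
\(S_R=\prod_{v\in R}S_v\). Define
\begin{equation}\label{eq:M}
 M(\Sigma)=\max_{\mathbf S}\ \sup_{a_1,\ldots,a_t}
 \Bigl|\sum_{x\in S_V}Z(x)\prod_{i=1}^ta_i(x_{R_i})\Bigr|,
\end{equation}
where the \emph{tests} \(a_i\colon S_{R_i}\to\R\) satisfy
\(\norm{a_i}{2}\le1\). The test of an empty block is a scalar.
Multiplying \(Z\) by a \(\{-1,1\}\)-valued function of the variables
of one block does not change \eqref{eq:M}, because that function
can be absorbed into the test.

Let \(\Gamma(\Sigma)\) be the graph obtained from \((V,E)\) by
adding one \emph{block node} for each \(R_i\), adjacent to the
elements of \(R_i\). For \(T\subseteq V\), let \(\kappa_\Sigma(T)\)
be the number of components of \(\Gamma(\Sigma)-T\) that contain a
block node. Note that \(\kappa_\Sigma(T)\le t\). For
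\(1\le\tau<n\), call \(T\) \emph{\(\tau\)-admissible} if it contains
every vertex of size at most \(\tau\). Set
\[
 \psi_\Sigma(\tau)=
 \max_{T\ \tau\text{-admissible}}
 \bigl(|V\setminus T|+\kappa_\Sigma(T)-t\bigr),
 \qquad
 \Phi(\Sigma)=\exp\Bigl(\frac12\int_1^n
 \psi_\Sigma(\tau)\,\frac{d\tau}{\tau}\Bigr).
\]
We call \(\Phi(\Sigma)\) the \emph{potential}. Decreasing the sizes
of ports does not increase it.

\begin{lemma}\label{lem:system}
Every system satisfies
\[
 \norm{M(\Sigma)}{L^q}\le Cq^C\,\Phi(\Sigma),
\]
where \(C\) depends only on \(|V|\) and \(t\).
\end{lemma}

The proof is given at the end of the next subsection. We first
record three elementary reductions. The system \(\Sigma-w\) is
obtained by deleting the vertex \(w\) from the graph and from all
blocks, and \(\Sigma-vw\) by deleting the edge \(vw\).

\begin{lemma}\label{lem:reductions}
Let \(\Sigma\) be a system.
\begin{enumerate}
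\item If \(w\) lies in at least two blocks, then
\(\norm{M(\Sigma)}{L^q}\le e\norm{M(\Sigma-w)}{L^q}\) and
\(\Phi(\Sigma-w)\le\Phi(\Sigma)\).
\item If \(w\) lies in exactly one block and in no edge, then
\(M(\Sigma)\le\sqrt{s_w}\,M(\Sigma-w)\) and
\(\sqrt{s_w}\,\Phi(\Sigma-w)\le\Phi(\Sigma)\).
\item If an edge \(vw\) is contained in a block, then
\(M(\Sigma)=M(\Sigma-vw)\) and \(\Phi(\Sigma)=\Phi(\Sigma-vw)\).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix \(x_w=r\). Each edge \(wv\) becomes a sign vector
\(X_{wv}(r,\cdot)\) at \(v\). If \(v\) is a port, this vector is
absorbed into a test. If \(v\) is inner, its product with \(\eta_v\)
is again an independent uniform sign vector. Thus the terms of
\eqref{eq:M} with \(x_w=r\) have a sum of absolute value at most
\[
 M_r\prod_{i:\,w\in R_i}\norm{a_i(r,\cdot)}{2},
\]
where \(M_r\) is distributed as \(M(\Sigma-w)\). The product has at
least two factors, each at most one, so its sum over \(r\) is at
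most one by Cauchy--Schwarz. Hence
\(M(\Sigma)\le\max_{r\in[n]}M_r\), which gives the first assertion.
If \(T\) is \(\tau\)-admissible for \(\Sigma-w\), then
\(T\cup\{w\}\) is \(\tau\)-admissible for \(\Sigma\) and gives the
same value. So \(\psi_{\Sigma-w}\le\psi_\Sigma\).

(2) Suppose that \(w\in R_1\). Only \(a_1\) depends on \(x_w\), and
\(\norm{\sum_{r\in S_w}a_1(r,\cdot)}{2}\le\sqrt{s_w}\). This proves
the bound on \(M(\Sigma)\). As in (1), we have
\(\psi_{\Sigma-w}\le\psi_\Sigma\). When \(\tau<s_w\), a
\(\tau\)-admissible set \(T\) for \(\Sigma-w\) is itself
\(\tau\)-admissible for \(\Sigma\). The vertex \(w\) is a leaf of
\(\Gamma(\Sigma)\), so it does not affect \(\kappa\), and it adds
one to \(|V\setminus T|\). Therefore
\(\psi_{\Sigma-w}(\tau)+1\le\psi_\Sigma(\tau)\) for \(\tau<s_w\).
Integration gives the bound on the potential.

(3) The factor \(X_{vw}\) is absorbed into the test of the block.
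The vertices \(v\) and \(w\) are both adjacent to its block node,
so deleting \(vw\) changes no \(\kappa_\Sigma(T)\).
\end{proof}

\subsection{Removing an edge at the largest scale}

Suppose now that the blocks are pairwise disjoint. A test \(a_i\) is
\emph{flat} if, for every \(v\in R_i\), each slice of \(a_i\)
obtained by fixing \(x_v\) has squared norm at most \(1/s_v\).
Let \(M^\flat(\Sigma)\) be defined as in \eqref{eq:M}, with flat
tests only.

\begin{lemma}\label{lem:flat}
If the blocks of \(\Sigma\) are pairwise disjoint, then
\[
 M(\Sigma)\le\sum_{\Sigma'}M^\flat(\Sigma').
\]
The sum is over the at most \((2q)^{|V|}\) systems obtained by
replacing the size \(s_v\) of each port by a power of two not
exceeding \(s_v\).
\end{lemma}

\begin{proof}
Fix a selection and tests. For each port \(v\in R_i\), rank the
elements of \(S_v\) in decreasing order of the norms of the
corresponding slices of \(a_i\). For \(d\ge0\), let the \(d\)th
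level consist of the elements with rank in \([2^d,2^{d+1})\).
This level has at most \(2^d\) elements, and their slices have
squared norm at most \(2^{-d}\). It is empty unless \(2^d\le s_v\).

Split the sum in \eqref{eq:M} according to the levels of all port
variables. In each piece the tests are restricted to products of
levels, and restriction does not increase the norm of any slice.
Enlarge each level to exactly \(2^d\) elements of \([n]\), extending
the restricted tests by zero. The piece is then at most
\(M^\flat(\Sigma')\) in absolute value, for the corresponding
\(\Sigma'\).
\end{proof}

The next lemma is the main step. It is essential that \(w\) has the
largest size among the ports.

\begin{lemma}[Edge removal]\label{lem:removal}
Let \(\Sigma\) have pairwise disjoint blocks. Let \(w\in R_1\) be a
port of largest size \(s=s_w\), and let \(wj\) be an edge with
\(j\notin R_1\). For \(J\subseteq\{2,\ldots,t\}\), form
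\(\Sigma_J\) by deleting the edge \(wj\) and replacing the blocks
\(R_1\) and \(R_i\), \(i\in J\), by the single block
\[
 R^J=R_1\cup\{j\}\cup\bigcup_{i\in J}R_i,
\]
keeping all sizes. Then, with \(C\) depending only on \(|V|\)
and \(t\),
\begin{equation}\label{eq:removal}
 \norm{M^\flat(\Sigma)}{L^q}
 \le C\sqrt q\,\sum_Js^{-|J|/2}\norm{M(\Sigma_J)}{L^q}.
\end{equation}
Moreover, \(s^{-|J|/2}\Phi(\Sigma_J)\le\Phi(\Sigma)\) for every
\(J\).
\end{lemma}

\begin{proof}
Condition on all signs except those of \(X=X_{wj}\), and let \(Z'\)
be \(Z\) with this factor omitted. We compute every \(M(\Sigma_J)\)
from the conditioned signs, so it does not depend on \(X\).
Put \(R=R_1\cup\{j\}\). For a selection \(\mathbf S\) and arbitrary
arrays \(b=(b_2,\ldots,b_t)\) on \(S_{R_2},\ldots,S_{R_t}\), define
\[
 Y_b(x_R)=\sum_{x_{V\setminus R}\in S_{V\setminus R}}
 Z'(x)\prod_{i=2}^tb_i(x_{R_i})
 \qquad(x_R\in S_R).
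\]
Write \(Y_b(r,y,\cdot)\) for the slice with \(x_w=r\) and \(x_j=y\),
and set
\[
 L(b)=\sum_{r\in S_w}
 \Bigl\lVert\sum_{y\in S_j}X(r,y)\,Y_b(r,y,\cdot)\Bigr\rVert_2,
 \qquad
 D(b)=\norm{Y_b}{2}.
\]
A flat test \(a_1\) has \(\norm{a_1(r,\cdot)}{2}\le s^{-1/2}\) for
all \(r\in S_w\). Cauchy--Schwarz for each \(r\) therefore gives
\begin{equation}\label{eq:flatL}
 M^\flat(\Sigma)\le s^{-1/2}\max_{\mathbf S}\sup_aL(a),
\end{equation}
where \(a=(a_2,\ldots,a_t)\) runs over arrays of norm at most one.

We first treat fixed \(\mathbf S\) and \(b\). Orthogonality of the
signs gives
\[
 \E_XL(b)\le\sum_{r\in S_w}\norm{Y_b(r,\cdot,\cdot)}{2}
 \le\sqrt s\,D(b).
\]
Changing the sign \(X(r,y)\) changes \(L(b)\) by at most
\(2\norm{Y_b(r,y,\cdot)}{2}\). Put
\(\xi(\mathbf S,b)=(L(b)/D(b)-\sqrt s)_+\), with \(\xi=0\) when
\(D(b)=0\). The bounded differences
inequality~\cite[Theorem~6.2]{BLM} yields
\(\Pr_X(\xi>\lambda)\le e^{-\lambda^2/2}\) for \(\lambda\ge0\).
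Integrating this tail gives
\begin{equation}\label{eq:subgaussian}
 \E_X\exp\bigl(\xi(\mathbf S,b)^2/4\bigr)\le2.
\end{equation}

To make this uniform, let \(g=(g_2,\ldots,g_t)\) consist of
independent standard Gaussian arrays on the sets \(S_{R_i}\), and put
\[
 \Lambda=\sum_{\mathbf S}\E_g
 \exp\bigl(\xi(\mathbf S,s^{-1/2}g)^2/4\bigr)\ge1.
\]
There are at most \(n^s\) choices of \(S_v\) at each port, and one
at each inner vertex. Hence \eqref{eq:subgaussian} gives
\(\E_X\Lambda\le2n^{|V|s}\). By Markov's inequality,
\(\log\Lambda\) exceeds \(\log(2n^{|V|s})+\lambda\) with probability
at most \(e^{-\lambda}\). Consequently,
\begin{equation}\label{eq:Lambda}
 \bigl(\E_X(\log\Lambda)^q\bigr)^{1/q}
 \le\log(2n^{|V|s})+q\le Csq.
\end{equation}

Now fix \(X\), a selection \(\mathbf S\), and tests \(a\), and let
\(b=a+s^{-1/2}g\). The law of \(b\) has relative entropy
\(\frac s2\sum_i\norm{a_i}{2}^2\le ts/2\) with respect to the law of
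\(s^{-1/2}g\). For probability measures \(\nu\) and \(\pi\), the
entropy inequality states that
\(\E_\nu f\le\mathrm{KL}(\nu\Vert\pi)+\log\E_\pi e^f\);
see~\cite[Section~4.9]{BLM}. With \(f=\xi^2/4\) it gives
\[
 \E_g\,\xi(\mathbf S,b)^2\le2ts+4\log\Lambda.
\]
The array \(Y_b\) is linear in each \(b_i\), so \(Y_a=\E_gY_b\).
Also, \(L(b)\) is a convex function of \(Y_b\), and
\(L(b)\le(\sqrt s+\xi)D(b)\). Jensen's inequality and
Cauchy--Schwarz thus give
\begin{equation}\label{eq:smoothing}
 L(a)\le\E_gL(b)
 \le\Bigl(\sqrt s+\sqrt{2ts+4\log\Lambda}\Bigr)
 \bigl(\E_gD(b)^2\bigr)^{1/2}.
\end{equation}

Expand \(Y_b\) according to the set \(J\) of indices at which the
Gaussian summand is chosen. Terms with different \(J\) are
orthogonal. For fixed \(J\) and \(x_R\), the products
\(\prod_{i\in J}g_i(x_{R_i})\) belonging to different values of
\(x_{R^J\setminus R}\) are orthonormal. Therefore
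\[
 \E_gD(b)^2=\sum_Js^{-|J|}\sum_{x_{R^J}}
 \Bigl(\sum_{x_{V\setminus R^J}}Z'(x)
 \prod_{i\ge2,\ i\notin J}a_i(x_{R_i})\Bigr)^2
 \le\sum_Js^{-|J|}M(\Sigma_J)^2,
\]
where each \(x_v\) runs over \(S_v\). The last step takes the
supremum over a test on the block \(R^J\). If \(j\) was inner, that
test absorbs the sign \(\eta_j\). Together with \eqref{eq:flatL} and
\eqref{eq:smoothing}, this shows that
\[
 M^\flat(\Sigma)\le
 \Bigl(1+\sqrt{2t+4s^{-1}\log\Lambda}\Bigr)
 \sum_Js^{-|J|/2}M(\Sigma_J).
\]
Take \(q\)th moments, first in \(X\) using \eqref{eq:Lambda} and then
in the other signs. This proves \eqref{eq:removal}.

We turn to the potential. The systems \(\Sigma\) and \(\Sigma_J\)
have the same admissible sets, and the block nodes of \(\Sigma\) map
onto those of \(\Sigma_J\). A path in \(\Gamma(\Sigma)-T\) maps to a
walk in \(\Gamma(\Sigma_J)-T\), in which the edge \(wj\), if used, is
replaced by the detour through the node of \(R^J\). Hence
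\(\kappa_{\Sigma_J}(T)\le\kappa_\Sigma(T)\). Since \(\Sigma_J\) has
\(t-|J|\) blocks, we obtain
\[
 \psi_{\Sigma_J}(\tau)\le\psi_\Sigma(\tau)+|J|
 \qquad(1\le\tau<s).
\]
For \(s\le\tau<n\), every admissible set contains the set \(T_0\) of
all ports of \(\Sigma\). Thus
\(\psi_{\Sigma_J}(\tau)\le|V\setminus T_0|\). The set \(T_0\) is
itself admissible, and deleting it isolates all block nodes of
\(\Gamma(\Sigma)\), so \(\psi_\Sigma(\tau)\ge|V\setminus T_0|\).
Integrating over the two ranges gives
\(\Phi(\Sigma_J)\le s^{|J|/2}\Phi(\Sigma)\).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:system}]
We use induction on \(|V|+|E|\). None of the operations above
increases \(|V|\) or \(t\).

Suppose that there are no ports; this includes the case
\(V=\varnothing\). Then \(M(\Sigma)=|\sum_xZ(x)|\). Given the edge
signs, this sum is a polynomial of degree \(|V|\) in the signs
\(\eta_v(x_v)\), with \(L^2\) norm \(n^{|V|/2}\). By the Bonami
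inequality~\cite[Theorem~9.21]{ODonnell}, its \(L^q\) norm is at most
\((qn)^{|V|/2}\). The choice \(T=\varnothing\) shows that
\(\Phi(\Sigma)\ge n^{|V|/2}\), as required.

If a part of Lemma~\ref{lem:reductions} applies, the induction
hypothesis gives the claim. We may therefore assume that there is a
port, that the blocks are disjoint, and that every port has a
neighbour outside its own block. Each system \(\Sigma'\) in
Lemma~\ref{lem:flat} has the same properties. After renumbering its
blocks, we can apply Lemma~\ref{lem:removal} at one of its largest
ports. The resulting systems \(\Sigma'_J\) have fewer edges, so
\[
 \norm{M^\flat(\Sigma')}{L^q}
 \le Cq^C\sum_Js^{-|J|/2}\Phi(\Sigma'_J)
 \le2^tCq^C\Phi(\Sigma')
 \le2^tCq^C\Phi(\Sigma),
\]
where \(s\) is the largest port size in \(\Sigma'\). Summing over the
at most \((2q)^{|V|}\) choices of \(\Sigma'\) completes the induction.
\end{proof}

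\subsection{From bounded tests to systems}

It remains to express the cut norm in terms of systems. Let
\(\omega_1,\ldots,\omega_n\) be independent and identically
distributed on a finite set, let \(\eta\) be an independent uniform
sign vector, and let \(\mathcal P\) be a bounded family of real
functions on that set. Symmetrization and the contraction
principle~\cite[Lemma~6.3 and Theorem~4.12]{LT} give
\begin{equation}\label{eq:contraction}
 \E\sup_{P\in\mathcal P}\sum_{r=1}^n|P(\omega_r)|
 \le n\sup_{P\in\mathcal P}\E|P(\omega_1)|
 +4\,\E\sup_{P\in\mathcal P}
 \Bigl|\sum_{r=1}^n\eta(r)P(\omega_r)\Bigr|.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
Let \(N(w)\) denote the neighbourhood of \(w\) in \(F\), and let
\(\eta_1,\ldots,\eta_k\) be further independent sign vectors.
For \(Q\subseteq[k]\) and an independent set \(I\subseteq Q\) of
\(F\), define
\[
 M(Q,I)=\sup\Bigl|\sum_{x\in[n]^{[k]\setminus I}}
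 X_{F-I}(x)\prod_{i\in I}a_i(x_{N(i)})
 \prod_{v\in Q\setminus I}\eta_v(x_v)
 \prod_{v\notin Q}f_v(x_v)\Bigr|,
\]
where the supremum is over \(\norm{a_i}{2}\le1\) and
\(\norm{f_v}{\infty}\le1\). Thus
\(M(\varnothing,\varnothing)=\cut{X_F}\).

Let \(w\notin Q\). If \(w\) has a neighbour \(i\in I\), then both
\(f_w\) and \(\eta_w\) can be absorbed into \(a_i\), and
\(M(Q,I)=M(Q\cup\{w\},I)\). Suppose instead that \(w\) has no
neighbour in \(I\). Condition on all signs in \(M(Q,I)\) other than
those on edges at \(w\). The tuples
\(\omega_r=(X_{wj}(r,\cdot))_{j\in N(w)}\), for \(r\in[n]\), are
independent and identically distributed. The sum defining
\(M(Q,I)\) equals \(\sum_rf_w(r)P_B(\omega_r)\), where
\[
 P_B(\omega_r)=\sum_{x_{N(w)}}B(x_{N(w)})
 \prod_{j\in N(w)}X_{wj}(r,x_j)
\]
and the array \(B\) depends only on the other tests and the
conditioned signs. Maximizing over \(f_w\) gives
\(\sum_r|P_B(\omega_r)|\). By orthogonality and duality,
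\[
 \E|P_B(\omega_1)|\le\norm{B}{2}\le M(Q\cup\{w\},I\cup\{w\}).
\]
Hence \eqref{eq:contraction} yields
\[
 \E M(Q,I)\le n\,\E M(Q\cup\{w\},I\cup\{w\})
 +4\,\E M(Q\cup\{w\},I).
\]
Treating \(w=1,\ldots,k\) in turn, we arrive at
\begin{equation}\label{eq:independent}
 \E\cut{X_F}\le4^k\sum_{I\text{ independent}}n^{|I|}\,\E M([k],I).
\end{equation}

Now \(M([k],I)=M(\Sigma^I)\), where \(\Sigma^I\) has graph \(F-I\),
blocks \(N(i)\) for \(i\in I\), and all sizes equal to \(n\).
Since \(I\) is independent, \(\Gamma(\Sigma^I)\) is the graph \(F\)
itself. It follows that, for every \(\tau\),
\[
 \psi_{\Sigma^I}(\tau)
 \le\max_{T\subseteq[k]\setminus I}
 \bigl(k-2|I|-|T|+c(F-T)\bigr)
 \le k-2|I|+\sigma(F).
\]
Thus \(n^{|I|}\Phi(\Sigma^I)\le n^{(k+\sigma(F))/2}\). Apply
Lemma~\ref{lem:system} to each term of \eqref{eq:independent}.
\end{proof}

\section{From graph tensors to subgraph discrepancy}\label{sec:reduction}

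We now transfer the estimates to graphs, starting with the lower
bound. Call a set \(S\subseteq V(G)\) \emph{\((\varepsilon,u)\)-uniform}
if
\[
 \bigl|e_G(S_1,S_2)-u|S_1||S_2|\bigr|\le\varepsilon|S|^2
 \qquad\text{for all }S_1,S_2\subseteq S,
\]
where \(e_G(S_1,S_2)\) counts the adjacent pairs in
\(S_1\times S_2\). The following fact is a standard consequence of
the regularity lemma and Ramsey's theorem.

\begin{lemma}[see Conlon--Fox {\cite[Section~5]{CF}}]\label{lem:uniform}
For every \(\varepsilon>0\) there is \(\delta>0\) such that every
sufficiently large \(n\)-vertex graph has an
\((\varepsilon,u)\)-uniform set of size at least \(\delta n\), for
some \(u\in[0,1]\).
\end{lemma}

Within a uniform set, each coefficient of the statistic gives a
lower bound on the discrepancy.

\begin{lemma}\label{lem:lower}
Let \(\varphi\) be a \(k\)-vertex statistic, and suppose that \(G\)
has an \((\varepsilon,u)\)-uniform set of size \(\nu\ge1\).
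Then, for every graph \(F\) on \([k]\),
\[
 \Disc_\varphi(G)\ge c_k
 \Bigl(|\widehat\varphi_u(F)|-C_\varphi(\varepsilon+\nu^{-1})\Bigr)
 \nu^{(k+\sigma(F))/2},
\]
where \(c_k=(4k)^{-k}3^{-k/2}\) and
\(C_\varphi=2^\ell\ell\max|\varphi|\).
\end{lemma}

\begin{proof}
Passing to an induced subgraph does not increase the discrepancy.
We may thus assume that \(V(G)=[\nu]\) is the uniform set. Let \(A\)
be the adjacency matrix of \(G\). For a graph \(J\) on \([k]\),
consider
\[
 \sum_{x\in[\nu]^k}\ \prod_{ij\in E(J)}A(x_i,x_j)
 \prod_{ij\notin E(J)}\bigl(1-A(x_i,x_j)\bigr).
\]
Replace \(A\) by \(u\) in one factor at a time. When all variables
but those of this factor are fixed, the other factors give weights
in \([0,1]\) on its two variables. By uniformity, each replacement
changes the sum by at most \(\varepsilon\nu^k\). At most
\(\ell\nu^{k-1}\) tuples have a repeated entry. Hence the number of
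injective tuples inducing the labelled graph \(J\) is within
\(\ell(\varepsilon+\nu^{-1})\nu^k\) of \(\Pr(G(k,u)=J)\,\nu^k\).

Take \(h\) as in Lemma~\ref{lem:polarization}, and put
\(W_{ij}(x,y)=A(x,y)-u\) for all edges \(ij\) of \(F\). Summing over
the \(2^\ell\) graphs \(J\) gives
\[
 \bigl|\langle h,W_F\rangle-\widehat\varphi_u(F)\,\nu^k\bigr|
 \le C_\varphi(\varepsilon+\nu^{-1})\nu^k.
\]
The assertion follows from Lemmas~\ref{lem:polarization}
and~\ref{lem:correlation}.
\end{proof}

For \(0<u<1\), the products \(\prod_{e\in E(F)}(A_e-u)\) form an
orthogonal basis for the functions of \(G(k,u)\). Every statistic
therefore has the expansion
\begin{equation}\label{eq:expansion}
 \varphi=\sum_F\frac{\widehat\varphi_u(F)}{(u(1-u))^{e(F)}}
 \prod_{e\in E(F)}(A_e-u),
\end{equation}
where \(F\) runs over all graphs on \([k]\). In particular, a
nondegenerate statistic has a nonzero coefficient at each
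\(u\in(0,1)\). At \(u\in\{0,1\}\) its coefficient at the empty graph
is nonzero. So \(\sigma_u(\varphi)\) is always defined, and
\(\sigma_0(\varphi)=\sigma_1(\varphi)=k\).

\begin{lemma}\label{lem:upper}
For every \(k\)-vertex statistic \(\varphi\) and every \(u\in(0,1)\),
\[
 \E\Disc_\varphi(G(n,u))\le C_{\varphi,u}
 \sum_{F:\,\widehat\varphi_u(F)\ne0}\E\cut{X_F}.
\]
\end{lemma}

\begin{proof}
Let \(A\) be the adjacency matrix of \(G(n,u)\). Write \(Q_F(S)\) for
the sum of \(\prod_{ij\in E(F)}(A(x_i,x_j)-u)\) over the injective
tuples \(x\in S^k\). By \eqref{eq:expansion}, it suffices to show that
\[
 \E\max_S|Q_F(S)|\le k^k\,\E\cut{X_F}.
\]

Choose a uniformly random map \(\chi\colon[n]\to[k]\). Put
\(W_{ij}(x,y)=A(x,y)-u\) if \(\chi(x)=i\) and \(\chi(y)=j\), and
\(W_{ij}(x,y)=0\) otherwise. The event that \(\chi(x_i)=i\) for all
\(i\) has probability \(k^{-k}\) if \(x\) is injective, and is
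impossible otherwise. Testing \(W_F\) against the indicators of the
sets \(S\cap\chi^{-1}(i)\) therefore gives
\[
 \max_S|Q_F(S)|\le k^k\,\E_\chi\cut{W_F}.
\]
For fixed \(\chi\), the entries of the matrices \(W_{ij}\), \(i<j\),
are independent, have mean zero, and lie in \([-1,1]\). Round each
entry \(z\) independently to \(1\) with probability \((1+z)/2\), and
to \(-1\) otherwise. The results are independent uniform sign
matrices \(X_{ij}\), and \(\E[X_F\mid W]=W_F\). Jensen's inequality
gives \(\E\cut{W_F}\le\E\cut{X_F}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}, except for its last assertion]
Put
\[
 \gamma(u)=\max\{|\widehat\varphi_u(F)|:\sigma(F)\ge\sigma(\varphi)\}.
\]
Each coefficient is a polynomial in \(u\), so \(\gamma\) is
continuous. It is positive on \([0,1]\) by the definition of
\(\sigma(\varphi)\). Let \(\gamma_0>0\) be its minimum, and apply
Lemma~\ref{lem:uniform} with \(\varepsilon=\gamma_0/(4C_\varphi)\).
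For large \(n\), every \(n\)-vertex graph \(G\) has an
\((\varepsilon,u)\)-uniform set of size
\(\nu\ge\delta n\ge\varepsilon^{-1}\). Apply Lemma~\ref{lem:lower}
to a graph \(F\) attaining \(\gamma(u)\). This gives
\[
 \Disc_\varphi(G)\ge\tfrac12c_k\gamma_0
 (\delta n)^{(k+\sigma(\varphi))/2}.
\]

The upper bound is trivial if \(\sigma(\varphi)=k\). Otherwise
\(\sigma_u(\varphi)=\sigma(\varphi)\) for some \(u\in(0,1)\).
Lemma~\ref{lem:upper} and Proposition~\ref{prop:random} then bound
\(\E\Disc_\varphi(G(n,u))\) as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
The upper bound follows from Lemma~\ref{lem:upper},
Proposition~\ref{prop:random}, and Markov's inequality. For fixed
\(\varepsilon>0\), Hoeffding's inequality and a union bound over
\(4^n\) pairs of sets show that the whole vertex set of \(G(n,p)\) is
\((\varepsilon,p)\)-uniform with probability tending to one.
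For the lower bound, take \(\varepsilon\) small and apply
Lemma~\ref{lem:lower} to a graph \(F\) attaining
\(\sigma_p(\varphi)\).
\end{proof}

\section{Stronger estimates for the largest exponents}\label{sec:logfree}

A nonempty set \(T\) contributes at most \(k-2|T|\le k-2\) to
\eqref{eq:sigma}. Comparing this with \(T=\varnothing\) shows that
\begin{equation}\label{eq:fewedges}
 \sigma(F)=k-e(F)\quad\text{if }e(F)\le2,
 \qquad
 \sigma(F)\le k-2\quad\text{if }e(F)\ge2.
\end{equation}
At these levels the logarithms can be removed. We reduce to a small
induced pattern by fixing the other variables, as
in~\cite[Lemma~2.5]{Yue}.

\begin{proposition}\label{prop:logfree}
There is an absolute constant \(C\) such that, for every graph \(F\)
on \([k]\),
\[
 \E\cut{X_F}\le
 \begin{cases}
 Cn^{k-1/2}&\text{if }e(F)\ge1,\\
 Cn^{k-1}&\text{if }e(F)\ge2.
 \end{cases}
\]
\end{proposition}

\begin{proof}
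Let \(Q\subseteq[k]\). When the variables outside \(Q\) are fixed,
each edge leaving \(Q\) multiplies one test by a sign vector.
Therefore
\begin{equation}\label{eq:pattern}
 \cut{X_F}\le n^{k-|Q|}\cut{X_{F[Q]}}.
\end{equation}
A graph with at least two edges contains an induced copy of
\(2K_2\), of the three-vertex path, or of \(K_3\). Indeed, either it
is a matching together with isolated vertices, or two of its edges
meet.

We use the standard bound \(\E\norm{X_{ij}}{\op}\le C\sqrt n\);
see~\cite[Theorem~4.4.5]{Vershynin}. Every test has Euclidean norm
at most \(\sqrt n\). The expected cut norm is thus \(O(n^{3/2})\) for
\(K_2\), and \(O(n^3)\) for \(2K_2\) by independence.

For the path with edges \(12\) and \(23\), let \(D_2\) be the
diagonal matrix with entries \(f_2(x)\). The tested sum is
\(\langle f_1,X_{12}D_2X_{23}f_3\rangle\). Its absolute value is at
most \(n\norm{X_{12}}{\op}\norm{X_{23}}{\op}\), which has expectation
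\(O(n^2)\).

For the triangle, condition on \(X_{12}\) and \(X_{23}\). The tested
sum is
\[
 \sum_{x,z}X_{13}(x,z)\,f_1(x)f_3(z)\,(X_{12}D_2X_{23})(x,z).
\]
This is a sum of independent signs. Since \(X_{23}\) has
Hilbert--Schmidt norm \(n\), its coefficient vector has Euclidean
norm at most \(n\norm{X_{12}}{\op}\). There are \(8^n\) triples of
sign tests. By the maximal inequality for subgaussian
variables~\cite[Section~2.5]{BLM}, the conditional expectation of
the cut norm is at most
\(n\norm{X_{12}}{\op}\sqrt{2\log(2\cdot8^n)}\). Its expectation is
again \(O(n^2)\). Substituting these four bounds into
\eqref{eq:pattern} proves the proposition.
\end{proof}

The last assertion of Theorem~\ref{thm:general} follows. It is
trivial when \(\sigma(\varphi)=k\). If \(\sigma(\varphi)=k-j\) with
\(j\in\{1,2\}\), choose \(u\in(0,1)\) attaining this value.
By \eqref{eq:fewedges}, every \(F\) with
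\(\widehat\varphi_u(F)\ne0\) has at least \(j\) edges.
Lemma~\ref{lem:upper} and Proposition~\ref{prop:logfree} then give
\(\Disc_\varphi(n)=O(n^{k-j/2})\).

For a single induced graph, no smaller exponent can occur. The
reason is that all copies of \(H\) have the same number of edges,
whereas the number of edges in \(G(k,u)\) has positive variance.
Related uses of this variance appear
in~\cite[Proposition~3.7]{JK} and~\cite[Lemma~2.2]{NPS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put \(\beta=\beta_H\), \(\varphi=\one_H-\beta(p)\), and
\(\rho=m/\ell\). Since \(0<\beta(p)<1\), the statistic \(\varphi\) is
nowhere zero. In particular it is nondegenerate, and
\(\Disc_{H,p}(n)>0\) for all \(n\ge k\). It is thus enough to treat
large \(n\). By Theorem~\ref{thm:general}, we must show that
\(\sigma(\varphi)\) is \(k-1\) when \(p\ne\rho\) and \(k-2\) when
\(p=\rho\).

The coefficient at the empty graph is \(\beta(u)-\beta(p)\). Hence
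\(\sigma_u(\varphi)=k\) unless \(\beta(u)=\beta(p)\). The constant
\(\beta(p)\) does not affect any other coefficient. On a copy of
\(H\) we have
\[
 \sum_e(A_e-u)=m-u\ell,
 \qquad
 \sum_e(A_e-u)^2=m(1-u)^2+(\ell-m)u^2,
\]
where \(e\) runs over all pairs in \([k]\). It follows that
\begin{align}
 \sum_{e(F)=1}\widehat\varphi_u(F)
 &=\beta(u)(m-u\ell),\label{eq:first}\\
 \sum_{e(F)=2}\widehat\varphi_u(F)
 &=\tfrac12\beta(u)
 \bigl((m-u\ell)^2-m(1-u)^2-(\ell-m)u^2\bigr).\label{eq:second}
\end{align}
Note also that \(\rho\) is the unique maximizer of \(\beta\) on
\([0,1]\).

Suppose that \(p\ne\rho\). The equation \(\beta(u)=\beta(p)\) has the
solution \(u=p\), and every solution satisfies \(u\ne\rho\) and
\(\beta(u)>0\). At each solution the sum \eqref{eq:first} is nonzero,
so \(\sigma_u(\varphi)=k-1\) by \eqref{eq:fewedges}. Thus
\(\sigma(\varphi)=k-1\).

Suppose that \(p=\rho\). The only solution is then \(u=p\).
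The terms of \eqref{eq:first} are equal by symmetry, so they all
vanish. The sum \eqref{eq:second} equals
\(-\frac12\beta(p)\,\ell\,p(1-p)\), which is nonzero. Now
\eqref{eq:fewedges} gives \(\sigma(\varphi)=\sigma_p(\varphi)=k-2\).
\end{proof}

\section{Sharpness and parameter dependence}\label{sec:remarks}

No choice of signs improves the exponent in
Proposition~\ref{prop:random}. Indeed, if the matrices \(W_{ij}\)
have entries in \(\{-1,1\}\), then Lemma~\ref{lem:correlation} with
\(h=W_F\) gives
\[
 \cut{W_F}\ge3^{-k/2}n^{(k+\sigma(F))/2}.
\]
The scattering number of every graph also arises from a natural
statistic, namely the difference between the numbers of its copies
in the complete graph that meet \(G\) in an even and in an odd number
of edges.

\begin{proposition}[Parity statistics]\label{prop:parity}
Let \(F\) be a graph on \([k]\) with at least one edge. For a graph
\(J\) on \([k]\), put
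\[
 \varphi_F(J)=\sum_{\pi\in\mathfrak S_k}(-1)^{|E(\pi F)\cap E(J)|}.
\]
Then \(\Disc_{\varphi_F}(n)=n^{(k+\sigma(F))/2+o(1)}\).
\end{proposition}

\begin{proof}
The statistic has absolute value \(k!\) on the complete and the empty
graph, so it is nondegenerate. Its mean in \(G(k,u)\) is
\(k!(1-2u)^{e(F)}\), which vanishes only at \(u=1/2\). Since
\((-1)^{A_e}=-2(A_e-\frac12)\), its nonzero coefficients at
\(u=1/2\) are those at the copies of \(F\). Hence
\(\sigma(\varphi_F)=\sigma(F)\), and Theorem~\ref{thm:general}
applies.
\end{proof}

A graph with a Hamilton path has \(\sigma(F)=1\). Its parity
statistic therefore attains the Erd\H os--Spencer exponent
\((k+1)/2\). The star on \(k\ge3\) vertices has \(\sigma(F)=k-2\),
although it is connected. A clique on \(k-j+1\) vertices together
with \(j-1\) isolated vertices has \(\sigma(F)=j\). Including the
constant statistic, we see that every exponent \((k+j)/2\) with
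\(1\le j\le k\) occurs in Theorem~\ref{thm:general}.

Lemma~\ref{lem:system} is also sharp for the Euclidean injective norm
\[
 \norm{h}{\mathrm{inj}}=
 \sup_{\norm{a_i}{2}\le1}
 \Bigl|\sum_xh(x)\prod_{i=1}^ka_i(x_i)\Bigr|.
\]
Here the independence number \(\alpha(F)\) takes the place of the
scattering number.

\begin{proposition}[Injective norm]\label{prop:injective}
For every graph \(F\) on \([k]\) and every \(n\ge3\),
\[
 n^{\alpha(F)/2}\le\E\norm{X_F}{\mathrm{inj}}
 \le C_k\,n^{\alpha(F)/2}(\log n)^{C_k}.
\]
\end{proposition}

\begin{proof}
Fix the variables outside a largest independent set by using
coordinate vectors as tests. What remains of \(X_F\) is a product of
\(\alpha(F)\) sign vectors, which gives the lower bound. For the
upper bound, note that \(\norm{X_F}{\mathrm{inj}}=M(\Sigma)\), where
\(\Sigma\) has graph \(F\), blocks \(\{1\},\ldots,\{k\}\), and all
sizes \(n\). Here \(\kappa_\Sigma(T)=|T|+c(F-T)\), so
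\(\psi_\Sigma=\max_Tc(F-T)=\alpha(F)\). Apply
Lemma~\ref{lem:system}.
\end{proof}

We do not know whether a logarithmic factor is ever needed in
Theorem~\ref{thm:general} when \(\sigma(\varphi)\le k-3\).
The constants in the lower bounds depend on
Lemma~\ref{lem:uniform} and are very small. They also depend on
\(p\), so Theorem~\ref{thm:main} does not describe the transition
between its two exponents when \(p\) tends to \(m/\binom k2\) with
\(n\).

\section*{Declaration of generative AI}
This manuscript, including its proofs, was produced by a large
language model.

\appendix
\section{Three-vertex expansions}\label{sec:examples}

For \(k=3\), let \(y_1,y_2,y_3\) be the centred edge indicators
\(A_e-u\), and put
\[
 \Delta_1=y_1+y_2+y_3,\qquad
 \Delta_2=y_1y_2+y_2y_3+y_3y_1,\qquad
 \Delta_3=y_1y_2y_3.
\]
The graphs occurring in \(\Delta_1\) have \(\sigma=2\), and those in
\(\Delta_2\) and \(\Delta_3\) have \(\sigma=1\).

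The indicator of the induced three-vertex path is
\[
 3u^2(1-u)+u(2-3u)\Delta_1+(1-3u)\Delta_2-3\Delta_3.
\]
Within \((0,1)\), the linear term vanishes only at \(u=2/3\), where
the expansion becomes \(\frac49-\Delta_2-3\Delta_3\). The minimum
discrepancy therefore has order \(n^2\) at \(p=2/3\), and order
\(n^{5/2}\) at every other density.

The indicator that three vertices form a clique or an independent
set is
\[
 1-3u(1-u)+(2u-1)\Delta_1+\Delta_2.
\]
Subtract its mean in \(G(3,p)\). The constant term then vanishes
exactly at \(u=p\) and \(u=1-p\). By Theorem~\ref{thm:general}, the
minimum discrepancy of monochromatic triangles has order \(n^2\) when
\(p=1/2\), and order \(n^{5/2}\) otherwise.

\end{document}
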